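\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\orb}{\mathcal{O}}
\newcommand{\wt}{\widetilde}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\cut}{\backslash\!\!\backslash}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dS}{d_{\C(S)}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Pseudo-Anosov flows and end invariants]{Pseudo-Anosov flows, end invariants, and a sharp logarithmic error}
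\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a quasi-Fuchsian surface that is almost transverse to a pseudo-Anosov flow on a closed hyperbolic $3$--manifold. We show that the closed stable and unstable leaves on $S$ locate its end invariants in the curve graph, up to an error that is logarithmic in the complexity of the cut manifold. This removes the finiteness hypothesis from theorems of Huang and Taylor on volume, circumference and short curves. Examples in every genus show that the logarithm is optimal. In particular, the circumference bound fails if the constants may depend only on the genus.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\varphi$ be a pseudo-Anosov flow on a closed oriented hyperbolic $3$--manifold $M$. Let $S\subset M$ be a closed connected surface that is almost transverse to $\varphi$, and let $Q$ be the corresponding cover of $M$. If $S$ is a fiber, the foliations that $\varphi$ induces on $S$ are the ending laminations of $Q$. Otherwise $Q$ is quasi-Fuchsian and the induced foliations have closed leaves \cite{CLR,Fe}. These form the \emph{stable and unstable multicurves} $c^s$ and $c^u$.

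Huang and Taylor \cite{HT} proved that the curve graph distance $\dS(c^s,c^u)$ is bounded linearly by the volume of $M$, and by the length of any closed geodesic that meets $S$ essentially. Both bounds have an additive error, which is an unspecified function of $\chi(S)$ and the \emph{core complexity} $\mf c(N)$ of the cut manifold $N=M\cut S$. This complexity is zero if an essential annulus joins the two components of $\partial N$. Otherwise it is the least value of $-\chi$ on connected surfaces that join them and are transverse to a dynamic blowup of $\varphi$. Their theorems assume that it is finite. Here we remove that assumption and find the optimal order of the error.

\subsection*{Results}
Throughout, $S$ is not a fiber. Let $\mf e(N)$ be the least value of $-\chi(\Sigma)$ over orientable essential surfaces $\Sigma\subset N$, possibly disconnected, that meet both components of $\partial N$. It does not depend on the flow, it is always finite, and $\mf e(N)\le\mf c(N)$ (Lemma~\ref{lem:e}). Let $\|N\|$ be the simplicial volume of $(N,\partial N)$, and put
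\[
\mf m=\min\{\mf e(N),\ \|N\|,\ \vol(M)\}.
\]
In the next three theorems, $k_S$ is a constant that depends only on $\chi(S)$.

\begin{thm}[Volume and circumference]\label{thm:A}
For $M$, $\varphi$ and $S$ as above,
\begin{enumerate}
\item $\dS(c^s,c^u)\le k_S\cdot\vol(M)$, and
\item $\dS(c^s,c^u)\le k_S\cdot\ell_M(\gamma)+k_S\log(2+\mf m)$ for every closed geodesic $\gamma$ that intersects $S$ essentially.
\end{enumerate}
\end{thm}

The short curve theorem of \cite{HT} improves in the same way, and its threshold for subsurface distances becomes independent of $N$.

\begin{thm}[Short curves]\label{thm:B}
For each $\delta>0$ there is $K=K(\delta,\chi(S))$ with the following property. If a proper essential subsurface $Y\subset S$ satisfies
\[
\dS(c^{s/u},\partial Y)\ge k_S\log(2+\mf m)\quad\text{and}\quad d_{\C(Y)}(c^s,c^u)\ge K,
\]
then $\ell_M(\partial Y)\le\delta$.
\end{thm}

Both theorems follow from a coarse version of what happens for fibers. Let $\nu^+$ and $\nu^-$ be shortest curves on the conformal boundary components of $Q$ that lie on the positive and negative sides of $S$.

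\begin{thm}[End invariants]\label{thm:C}
The distances $\dS(c^u,\nu^-)$ and $\dS(c^s,\nu^+)$ are at most $k_S\log(2+\mf m)$. In particular,
\[
\bigl|\dS(c^s,c^u)-\dS(\nu^+,\nu^-)\bigr|\le 2k_S\log(2+\mf m).
\]
\end{thm}

One would like to replace the logarithms by constants. This is impossible, even for suspension flows. Put $\mf M=\max\{\mf c(N),\|N\|,\vol(M)\}$.

\begin{thm}[Sharpness]\label{thm:D}
For each $g\ge2$ there are a constant $k$ and a sequence of triples $(M,\varphi,S)$ as above, with $\varphi$ a suspension flow and $S$ of genus $g$, such that $\dS(c^s,c^u)\to\infty$ and
\begin{itemize}
\item a closed geodesic of length at most $k$ has intersection number one with $S$;
\item $\dS(c^s,c^u)\ge\frac1k\log\mf M$.
\end{itemize}
Moreover, Theorems~\ref{thm:A}(2), \ref{thm:B} and \ref{thm:C} all fail in genus $g$ if $\log(2+\mf m)$ is replaced by a nondecreasing function of $\mf M$ that is $o(\log\mf M)$.
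\end{thm}

In fact any two intersecting nonseparating curves occur in $c^u$ and $c^s$ for some suspension flow, while $Q$ stays in a fixed compact family (Theorem~\ref{th:realize}). We make no attempt to optimize the dependence of $k_S$ on the genus.

\subsection{Connections to the literature}
The closest work is \cite{HT}, which builds on the study of endperiodic mapping tori in \cite{FKLL,Wh}. In a sequel, Huang and Taylor give a cohomological condition under which $\mf c(N)$ is finite \cite{HT2}. We reuse the last step of \cite{HT}, which passes from curves of bounded length to volume and circumference by means of \cite{Br,APT}. Our Propositions~\ref{prop:int} and \ref{prop:surface} are quantitative counterparts of \cite[Propositions 4.1 and 5.3]{HT}, and they need no transversality.

On a fixed manifold, Li \cite{Li} bounds the lengths of singular orbits of pseudo-Anosov flows, and Gabai--Li \cite{GL} prove finiteness of such flows. Our concern is how the bounds vary with the manifold.

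\subsection{Proof strategy and outline of paper}
Some component $c$ of $c^u$ is homotopic to a closed orbit in $N$. Three half-leaves of that orbit divide $\wt M$ into three colors. In Section~\ref{sec:tripod} we show that a triple of points receives all three colors for at most six translates of this picture. An argument in the style of Sperner's lemma then bounds the intersection of $c$ with any essential surface.

In Section~\ref{sec:geom} we show that the convex hulls of the ends of $\HH^3/\pi_1(N)$ have uniformly bounded overlaps. This uses a pigeonhole argument from the appendix of \cite{BMNS}, which also appears in \cite{HT}. Averaging the colors, in the spirit of smearing \cite[Chapter 6]{Th}, then produces a loop of controlled length near the bottom of the convex core of $Q$. Theorems~\ref{thm:A}--\ref{thm:C} follow in Section~\ref{sec:end}.

Section~\ref{sec:ex} builds the examples. Their geometry comes from the polyhedra of circle packings \cite{Th,Brooks} and from Agol's octahedral blocks \cite{Ag}. Their dynamics comes from moving handles of a fiber along a directed graph.

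\section{Background}

We write $k$ for a constant, at least $1$, that depends only on $\chi(S)$ and may change from line to line. The closed $t$--neighborhood of a set $A$ is $\Nb_t(A)$. The distance between two multicurves is the diameter of their union. An essential surface is incompressible and boundary incompressible, and no component is a disk, a sphere or boundary parallel.

\subsection{Flows and shadows}
Until Section~\ref{sec:ex}, $\varphi$ denotes the minimal dynamic blowup that is transverse to $S$. We identify $\wt M$ with $\HH^3$. The orbit space $\orb$ is a plane, and the image $\Omega(P)\subset\orb$ of a lift $P$ of a closed transverse surface is its \emph{shadow}. The following facts come from \cite{Fe,LMT}; see \cite[\S\S2.1, 2.2, 3.1 and Lemma 3.1]{HT}.

\begin{enumerate}[label=(F\arabic*)]
\item The half-leaves at a lifted closed orbit are half-planes or lifted blowup annuli. They alternate between \emph{incoming} ones, whose orbits approach the closed orbit in forward time, and \emph{outgoing} ones. There are at least two of each. The stabilizer of a leaf is trivial or cyclic, and each of its elements has a power that fixes a point of $\orb$.
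\item A shadow is an open disk bounded by leaf slices. Its intersection with a leaf slice, or with another shadow, is connected. For a lift $\wt S$ of $S$, the stabilizer in $\pi_1(S)$ of a frontier slice of $\Omega(\wt S)$ is generated by a closed leaf. This leaf belongs to $c^u$ when the slice lies on the negative side of $\wt S$.
\item An essential simple curve on $S$ is isotopic into $c^s$ or $c^u$ if one of its nontrivial powers fixes a point of $\orb$. This hypothesis does not depend on the blowup.
\item Some component $c$ of $c^u$ is \emph{principal}: it is joined to a closed orbit $\omega\subset N$ by an annulus in $N$ that lies in an outgoing half-leaf of $\omega$.
\end{enumerate}

Fix such $c$ and $\omega$. The flow is transitive \cite{Mo}, so $N$ is connected. Fix a lift $\wt N\subset\HH^3$ with stabilizer $\Gamma$. Let $\B=\B_+\sqcup\B_-$ be the set of its boundary planes, where the flow exits through those in $\B_+$. Fix $\wt S\in\B_+$.

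For $P\in\B$, let $\Gamma_P$ be its stabilizer and let $E_P$ be the closed side of $P$ away from $\wt N$. The set $E_P$ is forward invariant for $P\in\B_+$ and backward invariant for $P\in\B_-$. Following \cite{HT}, we call $\partial_+N$ \emph{opaque} if $\Gamma_{\wt S}\cap\Gamma_P=1$ for all $P\ne\wt S$ in $\B$. The next lemma is essentially contained in \cite[\S3]{HT}.

\begin{lemma}\label{lem:annuli}
\begin{enumerate}[label=(\roman*)]
\item For distinct $P,P'\in\B_-$, the group $\Gamma_P\cap\Gamma_{P'}$ is trivial or cyclic.
\item For $P\neq\wt S$ in $\B$, every element of $\Gamma_{\wt S}\cap\Gamma_P$ has zero geometric intersection number with $c$ in $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
If two shadows are disjoint, their common stabilizer preserves the frontier slice of the first that separates it from the second. No orbit meets two planes of $\B_-$, so (F1) gives (i). By (F2), the same remark gives (ii) when the shadows are disjoint.

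Otherwise $\Omega(\wt S)\cap\Omega(P)$ is nonempty, connected and invariant. An orbit through a lift of $c$ to $\wt S$ lies in $\operatorname{int}\wt N\cup E_{\wt S}$, so it misses $P$. Thus the intersection gives an invariant connected open subset of $\wt S$ that misses all lifts of $c$.
\end{proof}

\begin{lemma}\label{lem:e}
We have $\mf e(N)<\infty$ and $\mf e(N)\le\mf c(N)$.
\end{lemma}

\begin{proof}
The image of $H^1(N)$ in $H^1(\partial N)$ is Lagrangian, so some integral class is nonzero on both boundary components. An essential dual surface meets both of them.

A connected transverse surface is two-sided and incompressible \cite[Lemma 3.6]{HT}. If it meets both boundary components, then after a boundary compression some component still does, and $-\chi$ is smaller. Repeating this gives an essential surface.
\end{proof}

\subsection{Convex hulls and curves of bounded length}
For $P\in\B$, the limit set of $E_P$ is a closed disk $D_P$. Let $H_P$ be its convex hull. The sets $H_P$ and $E_P$ agree outside a bounded neighborhood of $P$, and $\partial H_P$ is a pleated plane. Distinct disks $D_P$, $D_{P'}$ meet exactly in the limit set of $\Gamma_P\cap\Gamma_{P'}$.

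Put $H=H_{\wt S}$. The hyperbolic surface $X=\partial H/\Gamma_{\wt S}$ is the boundary of the convex core of $Q$ on the negative side. By Sullivan's theorem \cite{EM}, $\nu^-$ has length at most $k$ on $X$. The same holds for $\nu^+$ on the other side. We use three standard facts.

\begin{enumerate}[label=(H\arabic*)]
\item There is $L_S\le k$ such that each point of a hyperbolic surface homeomorphic to $S$ lies on an essential simple loop of length at most $L_S$. Two curves of lengths at most $k$ and $L$ on such a surface are at distance at most $k\log(2+L)$ in $\C(S)$. This follows from the collar lemma and Hempel's inequality $\dS\le2\log_2 i+2$ \cite{He}.
\item By the Margulis lemma there is $\epsilon=\epsilon(\chi(S))\in(0,1)$ as follows. Call $z\in\HH^3$ \emph{thin} if a nontrivial element of $\pi_1(M)$ moves it by at most $\epsilon$. Then any two nontrivial elements that move a thin point by at most $L_S+4$ have a common nontrivial power.
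\item If two simple curves are represented by loops in $Q$ of length at most $L_S$, at distance $s$ from each other, then their distance in $\C(S)$ is at most $k(1+s)$ \cite[\S7]{BB}.
\end{enumerate}

\section{Tripods and intersection bounds}\label{sec:tripod}

In this section we assume that $\partial_+N$ is opaque.

\subsection{The three colors}
Choose a lift $\wt c\subset\wt S$ of $c$, and let $\wt\omega\subset\wt N$ be the corresponding lift of $\omega$. We also write $c$ for a generator of the stabilizer of $\wt c$.

At $\wt\omega$, take the outgoing half-leaf that contains $\wt c$, and take two incoming half-leaves. If one of these is a lifted blowup annulus, continue it across its other boundary orbit by a half-leaf of the same type there. Repeat until a half-plane is reached. We obtain three properly embedded half-planes that meet only in their common boundary $\wt\omega$. We call them \emph{legs}, and write $r$ for the outgoing leg and $s_1,s_2$ for the incoming ones. Since $c$ preserves a half-leaf and the orientation of $\orb$, it preserves each leg.

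The plane $s_1\cup s_2$ is a stable leaf slice. Let $V_0$ be its closed side away from $r$, and put $U=\HH^3\ssm V_0$. Let $V_1$ and $V_2$ be the two components of $U\ssm r$, with $r\ssm\wt\omega$ added to $V_2$. These three \emph{colors} partition $\HH^3$.

\begin{lemma}[Tripods]\label{lem:tripod}
\begin{enumerate}[label=(\roman*)]
\item Each $E_P$ meets at most one leg, and hence at most two colors.
\item The sets $gV_0\times gV_1\times gV_2$, for $g\in\Gamma/\langle c\rangle$, are pairwise disjoint.
\item There is $\rho>0$ such that every $\rho$--ball far enough from $\wt\omega$ meets at most one leg.
\end{enumerate}
\end{lemma}

\begin{proof}
The closed orbits whose lifts lie in the legs are homotopic to $c$ up to powers, so they miss $S$. Follow a leg one half-leaf at a time, and use the forward or backward invariance of $E_P$. We find that $s_1\cup s_2$ misses $E_P$ for $P\in\B_+$, and that $r$ misses $E_P$ for $P\in\B_-$. We also find that every orbit in $r\ssm\wt\omega$ meets $E_{\wt S}$.

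A leg that meets $E_P$ also meets $P$. By (F2), the slice $s_1\cup s_2$ meets $\Omega(P)$ in a connected set, and this set omits $\wt\omega$. This proves (i).

For (ii), let $g\in\Gamma\ssm\langle c\rangle$. Suppose that $g$ preserved the stable leaf of $\wt\omega$. It would commute with $c$, so $c$ would preserve $g\wt S$, and opacity would give $g\in\Gamma_{\wt S}$. This is impossible, because $c$ is primitive in that surface group. Hence $\partial U$ and $\partial(gU)$ are disjoint.

Suppose that a triple lies in both $\prod V_i$ and $\prod gV_i$. Then $U$ and $gU$ intersect but do not cover $\HH^3$, so they are nested. By symmetry, assume $gU\subset U$. The plane $\partial(gU)$ is a union of orbits and misses $E_{\wt S}$, so it misses $r$. Since $\wt\omega$ lies outside $gU$, so does $r$. The connected set $gU$ therefore cannot meet both $V_1$ and $V_2$, a contradiction.

For (iii), the lifted blowdown map is uniformly continuous and moves points a bounded distance. So we may assume that the flow is pseudo-Anosov and that the legs are half-leaves. Cover $M$ by finitely many standard product charts for the two foliations. In a lifted chart, each leaf has connected intersection with the chart. Also, a stable and an unstable leaf that both meet the chart can intersect only in an orbit through the chart. Hence a lifted chart that meets two legs meets $\wt\omega$. Take $2\rho$ smaller than a Lebesgue number of the cover.
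\end{proof}

By (ii), every Borel probability measure $\mu$ on $\HH^3$ satisfies
\begin{equation}\label{eq:sum}
\sum_{g\in\Gamma/\langle c\rangle}\mu(gV_0)\,\mu(gV_1)\,\mu(gV_2)\le1.
\end{equation}

\subsection{Blurring the colors}
Let $Z\subset\HH^3$ be closed and $\Gamma$--invariant. A \emph{blurring} of $Z$ is a $\Gamma$--equivariant family $(\mu_z)_{z\in Z}$ of Borel probability measures on $\HH^3$ with two properties. It is continuous in total variation, and $\mu_z(E_P)=1$ whenever $z\in E_P$ is far enough from $\wt N$. A blurring defines a $c$--invariant map to the standard $2$--simplex,
\[
\Phi\colon Z\to\Delta,\qquad \Phi(z)=\bigl(\mu_z(V_0),\mu_z(V_1),\mu_z(V_2)\bigr).
\]
Let $\Delta_0\subset\Delta$ be the triangle on which all coordinates are at least $1/4$.

\begin{lemma}[Linking]\label{lem:link}
The set $\Phi^{-1}(\Delta_0)$ lies within bounded distance of $\wt\omega$. If a loop $\lambda\subset Z$ is far enough from $\wt\omega$, then the winding number of $\Phi\circ\lambda$ about $\Delta_0$ is, up to sign, the linking number of $\lambda$ with $\wt\omega$.
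\end{lemma}

\begin{proof}
Let $\mu'_z$ be normalized volume on the $\rho$--ball about $z$. For $t\in[0,1]$, the family $\mu^t=(1-t)\mu+t\mu'$ is a blurring. Let $\Phi^t$ be its map. By Lemma~\ref{lem:tripod}(i), there is a compact $Z_0\subset Z$ such that every $\Phi^t$ takes values in $\partial\Delta$ outside $\Gamma Z_0$.

Cover $Z_0\times[0,1]$ by finitely many sets, on each of which the masses assigned by $\mu^t_z$ vary by less than $1/8$. Apply \eqref{eq:sum} at one point of each set. It follows that only finitely many cosets $g\langle c\rangle$ satisfy $\Phi^t(g^{-1}z)\in\Delta_0$ for some $(z,t)\in Z_0\times[0,1]$. So all the sets $(\Phi^t)^{-1}(\Delta_0)$ lie in one bounded neighborhood of $\wt\omega$.

We may therefore compute the winding number with $\Phi^1$. By Lemma~\ref{lem:tripod}(iii), $\Phi^1\circ\lambda$ runs in $\partial\Delta$. It sits at the $i$th vertex while the ball lies in $V_i$. It lies on the side joining vertices $i$ and $j$ while the ball meets the leg between $V_i$ and $V_j$. So it goes around $\partial\Delta$ as many times as $\lambda$ goes around $\wt\omega$.
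\end{proof}

\begin{proposition}[Intersection bound]\label{prop:int}
If $\Sigma\subset N$ is a connected orientable essential surface that meets $\partial_+N$, then $i(c,\partial\Sigma\cap\partial_+N)\le30|\chi(\Sigma)|$.
\end{proposition}

\begin{proof}
By opacity, $\chi(\Sigma)<0$. Triangulate $\Sigma$ with one vertex on each boundary circle and no others. There are $2|\chi(\Sigma)|+|\partial\Sigma|\le5|\chi(\Sigma)|$ triangles. Extend $\Sigma$ by $\partial\Sigma\times[0,\infty)$ inside $\HH^3/\Gamma=N\cup(\partial N\times[0,\infty))$, and let $Z$ be the preimage in $\HH^3$. On each lifted triangle, let $\mu_z$ be the barycentric combination of the point masses at its vertices. Extend $\mu$ to be constant along the added rays. This is a blurring.

Put $\partial\Sigma$ in minimal position with $c$. Since $\Sigma$ is essential, each component of $Z$ is a plane that meets $\wt S$ in at most one line. So the points of $c\cap\partial\Sigma$ give distinct $\langle c\rangle$--orbits of components $Z'$ that cross $\wt c$ once.

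No nontrivial power of $c$ preserves such a $Z'$. Hence $Z'$ meets each bounded neighborhood of $\wt\omega$ in a bounded set. It separates the ends of $\wt c$, and so it separates the ends of $\wt\omega$. A large circle in $Z'$ therefore links $\wt\omega$ once. By Lemma~\ref{lem:link}, $\Phi(Z')$ meets $\Delta_0$, so some triangle of $Z'$ has vertices of all three colors. By Lemma~\ref{lem:tripod}(ii), each triangle of $\Sigma$ has at most six $\langle c\rangle$--orbits of such lifts.
\end{proof}

\section{Geometric arguments: overlapping hulls and short loops}\label{sec:geom}

\subsection{Overlaps}
The first two lemmas do not assume opacity.

\begin{lemma}[Bounded overlaps]\label{lem:overlap}
Let $P\ne\wt S$ belong to $\B$, and put $J=\Gamma_{\wt S}\cap\Gamma_P$.
\begin{enumerate}[label=(\roman*)]
\item If $J=1$, then $H\cap\Nb_2(H_P)$ has diameter at most $k$ and lies in $\Nb_k(\partial H)$.
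\item If $J\ne1$, then some element of $\Gamma_{\wt S}$ of length at most $k$ on $X$ has a nontrivial power in $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $A=\partial H\cap\Nb_2(\partial H_P)$. We call distances in $\partial H\cong\HH^2$ intrinsic. If $A$ contains a thin point, then (H1) and (H2) give the conclusion of (ii), and in particular $J\neq1$. So assume that it does not.

The image of $A$ in $X$ then lies in the $\epsilon$--thick part. Its image in $\HH^3/\Gamma_P$ lies within distance $2$ of the part of $\partial H_P/\Gamma_P$ with injectivity radius at least $1/k$. By Gauss--Bonnet, each image is covered by $k$ balls of radius $\epsilon/5$.

Hence there is $n_0\le k$ with the following property. Among any $n_0$ points of $A$ at pairwise intrinsic distance at least $1$, there are two, $z$ and $z'$, that lie in a common ball of both covers. Then some $g\in\Gamma_{\wt S}$ takes $z$ to within intrinsic distance $2\epsilon/5$ of $z'$, and some $g'\in\Gamma_P$ takes $z$ to within $2\epsilon/5$ of $z'$. Since $z$ is not thin, $g=g'$. So $g$ is a nontrivial element of $J$.

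Suppose that $J=1$. Then $A$ is covered by $n_0$ intrinsic unit disks, and the convex set $C=H\cap\Nb_2(H_P)$ is compact. The compact planar set $\partial H\cap\Nb_2(H_P)$ has its frontier in $A$. It therefore lies in the union of these disks with its holes filled in, which is covered by $n_0$ disks of radius $2n_0$. By symmetry the same holds for $\partial H_P\cap\Nb_2(H)$. The boundary of $C$ is connected and lies within distance $2$ of these two sets, so $C$ has diameter at most $k$. If $C$ is nonempty then it meets $\partial H$, because $\Nb_2(H_P)$ is connected and unbounded. This proves (i).

Suppose that $J\ne1$. We claim that $\partial H\cap H_P$ has an unbounded component. The axis of a nontrivial element of $J$ lies in $H\cap H_P$, and the claim is clear if it lies in $\partial H$. Otherwise choose a point of the axis in $\operatorname{int}H$. The rays from this point to $\operatorname{int}D_P$ stay in $H_P$ and leave $H$. Their exit points form a connected set. This set is unbounded, since the rays can approach the axis. The claim follows.

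By Lemma~\ref{lem:annuli}(ii), $J$ has infinite index in $\Gamma_{\wt S}$, so $\partial H\ssm H_P$ contains a ray. The component just found therefore has an unbounded complementary region in $\partial H$. The frontier of that region is unbounded and lies in $A$. It is connected because the plane is unicoherent. Choose points on it at intrinsic distances $0,1,\dots,n_0-1$ from one of its points. The resulting $g\in J$ has length at most $2n_0$ on $X$.
\end{proof}

For a nontrivial $a\in\Gamma$, let $T(a)$ be the union of its axis and the set of points moved at most $\epsilon$ by a nontrivial power of $a$. It is either the axis or a round tube of thin points. The next lemma turns distances in $\HH^3$ into distances from $\nu^-$.

\begin{lemma}\label{lem:locate}
Let $a\in\Gamma_{\wt S}$ represent a simple curve with $\ell_M(a)\le L$. If $T(a)$ is within distance $s$ of $\HH^3\ssm H$, then $\dS(a,\nu^-)\le k(s+\log(2+L))$.
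\end{lemma}

\begin{proof}
The axis lies in $H$, so some $y\in T(a)$ is within $s$ of $\partial H$. By (H1) and (H3), it suffices to find a loop of length at most $L_S$ through the image of $y$ in $Q$ that represents a simple curve within $k\log(2+L)$ of $a$.

Take a pleated surface in $Q$ that realizes $a$. If $T(a)$ is the axis, (H1) gives the loop on this surface. Otherwise the lifted surface crosses $\partial T(a)$. By (H2), the short simple loop at a crossing point is $a^{\pm1}$. The displacement of $a$ is an increasing function of the distance to its axis, so $a$ moves $y$ by at most $L_S$.
\end{proof}

For the rest of this section, $\partial_+N$ is opaque.

\subsection{Essential surfaces}

\begin{proposition}\label{prop:surface}
Let $\Sigma\subset N$ be a connected orientable essential surface with a boundary component $b\subset\partial_+N$. Then $\dS(b,\nu^-)\le k\log(2+|\chi(\Sigma)|)$.
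\end{proposition}

\begin{proof}
Realize $\Sigma$ as a pleated surface with geodesic boundary. We obtain an equivariant $1$--Lipschitz map $f\colon\wt\Sigma\to\HH^3$ that takes each boundary line isometrically to an axis. We use the same name for a boundary line and for a generator of its stabilizer. Choose the line $b$ to correspond to $\wt S$, so that $f(b)\subset H$. By boundary incompressibility, each other boundary line $\beta$ corresponds to a plane $P\ne\wt S$, and $f(\beta)\subset H_P$.

We first bound the length of $b$. The cut locus of $\partial\Sigma$ is a graph with at most $3|\chi(\Sigma)|$ edges. It divides the curve $b$ into at most $6|\chi(\Sigma)|$ arcs, each of which faces a single other boundary line. Consider the perpendiculars from $b$ to the cut locus. Those of length at least $1$ start on a set of length at most $\operatorname{area}(\Sigma)=2\pi|\chi(\Sigma)|$. The remaining points of each arc map into a single set $H\cap\Nb_2(H_P)$. By Lemma~\ref{lem:overlap}(i), $\ell_M(b)\le k|\chi(\Sigma)|$.

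For a boundary line $\beta$, let $U_\beta\subset\wt\Sigma$ be the union of $\beta$ and the points that it moves at most $\epsilon$. Then $f(U_\beta)\subset T(\beta)$. Choose $\beta\ne b$ to minimize the distance $t$ from $U_b$ to $U_\beta$. The band of width $t/2$ around $U_b$ projects to an embedded annulus of area at least $\epsilon\sinh(t/2)$. So $t\le k\log(2+|\chi(\Sigma)|)$.

Every point of $T(\beta)$ is within $k$ of $\HH^3\ssm H$. If $T(\beta)$ is the axis, this follows from Lemma~\ref{lem:overlap}(i). Otherwise $T(\beta)$ misses $\partial H$, by (H1), (H2) and opacity. Its axis is not contained in $H$, so $T(\beta)$ misses $H$ entirely. Now apply Lemma~\ref{lem:locate} with $s=t+k$.
\end{proof}

\subsection{The region between the hulls}
Let $\mc R$ be the set of $z\in\HH^3$ for which there is no $P\in\B$ such that the unit ball about $z$ lies in $H_P$ and misses all other hulls. It lies in a bounded neighborhood of $\wt N$. By Lemma~\ref{lem:overlap}(i),
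\begin{equation}\label{eq:low}
\mc R\subset\Nb_k(\HH^3\ssm H).
\end{equation}
Put $v=\min\{\|N\|,\vol(M)\}$.

\begin{lemma}\label{lem:core}
We have $\vol(\mc R/\Gamma)\le k(1+v)$.
\end{lemma}

\begin{proof}
Let $W=\bigcup_P\partial H_P$. Let $R_0$ be the set of points in no hull, and let $R_2$ be the set of points in at least two. Then $\mc R\subset\Nb_1(W)\cup R_0\cup R_2$. We bound the three terms in turn.

The ball of radius $2$ about a point of $\Nb_1(W)$ contains an intrinsic unit disk of some $\partial H_P$. The pleated planes have total area $4\pi|\chi(S)|$ modulo $\Gamma$. So Fubini's theorem gives $\vol(\Nb_1(W)/\Gamma)\le k$.

If $g\in\pi_1(M)\ssm\Gamma$, there are $P,P'\in\B$ with $E_P\cup gE_{P'}=\HH^3$. Then $D_P\cup gD_{P'}$ is the whole sphere, so $H_P\cup gH_{P'}=\HH^3$. Thus $R_0\cap gR_0=\emptyset$, and $\vol(R_0/\Gamma)\le\vol(M)$.

Next, add a collar to $N$ in $\HH^3/\Gamma$, so large that the result contains $R_0/\Gamma$ and each of its boundary planes lies in the corresponding $H_P$. Straighten a relative fundamental cycle. By convexity its boundary stays in the hulls throughout the straightening. So the straight chain has degree one over $R_0/\Gamma$. Hence $\vol(R_0/\Gamma)\le v_3\|N\|$, where $v_3$ is the volume of a regular ideal tetrahedron.

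Finally, let $V$ be a component of the open set $R_2\ssm W$. Its stabilizer $\Gamma_V$ permutes the finitely many hulls that contain $V$. By opacity and Lemma~\ref{lem:annuli}(i), $\Gamma_V$ is trivial or cyclic, so it preserves a geodesic. Moving unit distance directly away from this geodesic expands volume by at least $e^2$. This map injects $(V\ssm\Nb_1(W))/\Gamma_V$, up to a null set, into $V/\Gamma_V$, which has finite volume. So at least half of $V/\Gamma_V$ lies within distance $1$ of $W$. Summing over $\Gamma$--orbits of components gives $\vol(R_2/\Gamma)\le2\vol(\Nb_1(W)/\Gamma)$.
\end{proof}

\begin{proposition}\label{prop:volume}
We have $\dS(c,\nu^-)\le k\log(2+v)$.
\end{proposition}

\begin{proof}
Since $\Gamma$ acts freely, there is an equivariant Borel map $\sigma\colon\HH^3\to\HH^3$ with $\sigma(y)\in E_P$ whenever $H_P$ is the only hull containing $y$. Fix a smooth radial probability density supported in the unit ball. Let $\mu_z$ be the image under $\sigma$ of this density centered at $z$. This is a blurring of $\HH^3$. Its map $\Phi$ is smooth, with derivative bounded by a universal constant.

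By Lemma~\ref{lem:tripod}(i), $\Phi$ takes values in $\partial\Delta$ outside $\mc R$. So \eqref{eq:sum} gives
\[
\int_{\HH^3/\langle c\rangle}\Phi_0\Phi_1\Phi_2
=\int_{\mc R/\Gamma}\ \sum_{g\in\Gamma/\langle c\rangle}\ \prod_{i=0}^2\mu_z(gV_i)\,dz
\le\vol(\mc R/\Gamma).
\]
Thus $\Phi^{-1}(\Delta_0)/\langle c\rangle$ has volume at most $64\,\vol(\mc R/\Gamma)$. By the coarea formula and Lemma~\ref{lem:core}, there is a regular value $x\in\Delta_0$ such that the $1$--manifold $\Phi^{-1}(x)/\langle c\rangle$ has length at most $L=k(1+v)$. By Lemma~\ref{lem:link}, this $1$--manifold is compact.

One of its components $\lambda$ is essential. Otherwise $\Phi^{-1}(x)$ would be a locally finite union of circles inside a round tube about the axis of $c$. A large round circle about the axis would have linking number zero with each of them. Its image under $\Phi$ would then have winding number zero about $x$, contrary to Lemma~\ref{lem:link}.

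So $\ell_M(c)\le L$. Let $s$ be the distance from $\lambda$ to $T(c)/\langle c\rangle$. If $s>0$, nearest point projection takes $\lambda$ to an essential loop on the frontier of this set. That loop has length at least $\epsilon$ and at most $L/\cosh s$. Hence $s\le k\log(2+v)$. Since $\lambda$ lies in $\mc R/\langle c\rangle$, the proposition follows from \eqref{eq:low} and Lemma~\ref{lem:locate}.
\end{proof}

\section{Endgame: the upper bounds}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Reversing the flow exchanges the two assertions, and $c^u$ has diameter at most $1$. So it suffices to bound $\dS(c,\nu^-)$.

Suppose that $\partial_+N$ is not opaque. By Lemmas~\ref{lem:overlap}(ii) and \ref{lem:annuli}(ii), some closed geodesic of length at most $k$ on $X$ does not cross the geodesic $c$. It contains an essential simple loop, so (H1) gives $\dS(c,\nu^-)\le k$.

Suppose that $\partial_+N$ is opaque. Proposition~\ref{prop:volume} gives the bounds in terms of $\|N\|$ and $\vol(M)$. For the remaining bound, take a surface that realizes $\mf e(N)$. Choose a component with a boundary curve $b\subset\partial_+N$. Proposition~\ref{prop:int} and Hempel's inequality bound $\dS(c,b)$ by $k\log(2+\mf e(N))$. Proposition~\ref{prop:surface} gives the same bound for $\dS(b,\nu^-)$.
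\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The proofs of \cite[Theorems 6.4 and 6.5]{HT} establish the following statement, without using the flow. If $S\subset M$ is an embedded quasi-Fuchsian surface and $\alpha,\beta\in\C(S)$ have length at most $k$ in $M$, then
\[
\dS(\alpha,\beta)\le k(1+\vol(M))\quad\text{and}\quad\dS(\alpha,\beta)\le k(1+\ell_M(\gamma))
\]
for every closed geodesic $\gamma$ that meets $S$ essentially. Apply this to $\nu^\pm$ and use Theorem~\ref{thm:C}. This gives (2). It also gives (1), since $\mf m\le\vol(M)$ and $\vol(M)$ has a universal positive lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Take $k_S$ sufficiently larger than the constant in Theorem~\ref{thm:C}. Then every vertex of a geodesic from $c^u$ to $\nu^-$, or from $c^s$ to $\nu^+$, cuts $Y$. By the bounded geodesic image theorem \cite[Theorem 3.1]{MM2}, each of these geodesics projects to a set of diameter at most $k$ in $\C(Y)$. So $d_{\C(Y)}(\nu^+,\nu^-)\ge K-k$.

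Minsky \cite[Theorem B]{Mi} proved that $\ell_Q(\partial Y)\le\delta$ once two curves of length at most $L$ in $Q$ are far enough apart in $\C(Y)$, in terms of $\delta$, $L$ and $\chi(S)$. Apply this to $\nu^\pm$.
\end{proof}

\section{Examples: the logarithm is sharp}\label{sec:ex}

Fix a closed oriented surface $S$ of genus $g\ge2$. Fix a \emph{spine}, consisting of loops $\alpha_1,\dots,\alpha_{2g}$ at a point $v_0$ that cut $S$ into a disk.

\begin{theorem}[Prescribing the multicurves]\label{th:realize}
Let $a$ and $b$ be nonseparating curves with $i(a,b)>0$, each crossing the spine at most $n$ times, where $n\ge2$. Then $S$ embeds in a closed hyperbolic $3$--manifold $M$, almost transversely to a pseudo-Anosov suspension flow, so that:
\begin{enumerate}
\item $a\subset c^u$ and $b\subset c^s$ up to isotopy;
\item a closed geodesic of length at most $k$ has intersection number one with $S$;
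\item the conformal boundary components of $Q$ lie in a compact subset of Teichm\"uller space that does not depend on $a$, $b$ or $n$;
\item $\mf c(N)$, $\|N\|$ and $\vol(M)$ are at most $n^k$.
\end{enumerate}
\end{theorem}

We call a quantity \emph{polynomial} if it is at most $n^k$. We may assume that $n$ exceeds any fixed constant. The proof occupies \S\S\ref{sec:pack}--\ref{sec:flow}.

\subsection{A circle packing with one large circle}\label{sec:pack}
Draw $a$ and $b$ as chords of the disk complementary to the spine, so that they cross at most $n^2$ times. Replace each $\alpha_i$ by $n$ parallel loops that are disjoint away from $v_0$. Together with $a$ and $b$, these loops cut $S$ into a cell complex with at most $kn^2$ cells. Let $\mc T$ be its fourth barycentric subdivision, which has at most $kn^2$ simplices. It is the second derived subdivision of a simplicial triangulation that contains $a$ and $b$. So the triangles meeting $a$ form a regular neighborhood of $a$, and likewise for $b$.

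By the circle packing theorem \cite[\S13.7]{Th}, there is a hyperbolic structure $X_0$ on $S$ with a packing by disks whose nerve is $\mc T$. The next lemma is a length--area argument of the kind used in \cite{RS,HS}.

\begin{lemma}\label{lem:circle}
The marked surface $X_0$ lies in a fixed compact set. The disk at $v_0$ has radius $r_0\ge1/k$.
\end{lemma}

\begin{proof}
Lift the packing to $\HH^2$, and let $o$ be a lift of the center of the disk at $v_0$. The copies of $\alpha_i$ give $n$ chains of disks that join the disk at $o$ to the disk at $\alpha_io$. We omit the end disks from the chains. The remaining disks all project to distinct disks of $X_0$, so there are at most $kn^2$ of them.

The squares of the radii in $X_0$ sum to at most $k$. By Cauchy--Schwarz the radii sum to at most $kn$, so one of the chains has length at most $k$. Thus each $\alpha_i$ moves $o$ by at most $k$, which proves the first assertion.

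By the Margulis lemma, some $\alpha_i$ moves $o$ by at least a universal $t_0\in(0,1)$. Put $t_j=8^{-j}t_0$, and suppose that $j\ge1$ and $t_j\ge r_0$. Each chain for $\alpha_i$ crosses the annulus $t_j\le d(o,\cdot)\le2t_j$. By area, a bounded number of disks of diameter more than $t_j/2$ meet this annulus. So at least $n/2$ chains cross it using only smaller disks.

The diameters of these smaller disks sum to at least $nt_j/2$, and their squares sum to at most $kt_j^2$. Hence there are at least $n^2/k$ of them. They lie in the region $t_j/2\le d(o,\cdot)\le5t_j/2$, and these regions are disjoint for different $j$. So there are at most $k$ such $j$, which bounds $r_0$ from below.
\end{proof}

Draw the packing on one conformal boundary component of the Fuchsian manifold of $X_0$. For each triangle of $\mc T$, add the dual circle through its three points of tangency. Remove the half-spaces bounded by all these circles from the corresponding half of the manifold. What remains is a manifold $\Pi$ of finite volume. One side of $\Pi$ is the totally geodesic surface $X_0$. The other is a right-angled ideal polyhedral surface, with a face for each vertex of $\mc T$ and a triangular face for each triangle.

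Double $\Pi$ along the vertex faces. Then glue two copies of the double in a cycle along their copies of $X_0$, by the identity. Call the result $\Pi'$. It is hyperbolic, and its boundary consists of totally geodesic thrice-punctured spheres.

Let $G\subset S$ be the trivalent graph dual to $\mc T$. Topologically, $\Pi'$ is the exterior of $G\times\{\pm\frac14\}$ in $S\times\R/\Z$, with one meridional boundary annulus removed for each edge. We identify $S$ with $S\times\{0\}$, which is totally geodesic and isometric to $X_0$.

The face of $\Pi$ at $v_0$ lies at distance $h$ from $X_0$, where $\sinh h\sinh r_0=1$. So the loop $\gamma=\{v_0\}\times\R/\Z$ is a closed geodesic of length $4h\le k$. It crosses $S$ once.

\subsection{Directing the graph}
The triangles that meet $a$ on its two sides give disjoint cycles $a^-,a^+\subset G$ parallel to $a$. Since these triangles form a regular neighborhood, neither cycle has a chord. Since $a$ is nonseparating, deleting the vertices of either cycle leaves $G$ connected. Deleting any one vertex also leaves $G$ connected.

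Collapsing the two cycles to points therefore gives a $2$--connected graph in which they are adjacent. By the $st$--numbering theorem \cite{LEC}, its vertices can be numbered so that $a^-$ is first, $a^+$ is last, and every other vertex has both an earlier and a later neighbor.

Choose $\theta\in H^1(S;\Z)$, with values in $\{0,1,2\}$ on the $\alpha_i$, that is nonzero on both $a$ and $b$. Orient $a$ and $b$ so that $\theta$ is positive on them. Orient the cycles $a^\pm$ like $a$, and orient all other edges toward the later vertex. At each vertex, two edges are then both incoming or both outgoing. We call these the \emph{branches}, and the third edge, which has the opposite direction, the \emph{trunk}. All edges that meet $a^+$ from outside point into it. All edges that meet $a^-$ from outside point out of it.

Let $q$ be twice the number of edges of $G$. Represent $q\theta$ by an integer cocycle on $G$ with polynomial values. Adding a coboundary, make it at least $2$ on each edge of $a^\pm$. Adding a polynomial multiple of the coboundary of the numbering, make it at least $2$ on every oriented edge. This cocycle is induced by a map $u_a\colon S\to\R/\Z$ that sends the vertices to $0$, increases along each edge, and has polynomial oscillation on each face.

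Repeat all of this for $b$, obtaining $b^\pm$, a second orientation of $G$, and $u_b$. The difference $u_b-u_a$ lifts to a real function of polynomial size. Choose a family $u_t$, for $t\in\R/\Z$, that interpolates along this function and equals $u_a$ near $-\frac14$ and $u_b$ near $\frac14$. For a sufficiently large polynomial $m\in4\Z$, the map
\[
\pi\colon S\times\R/\Z\to\R/\Z,\qquad \pi(x,t)=u_t(x)+mt,
\]
satisfies $\partial_t\pi>0$. It is a fibration whose fiber is an $m$--fold cover of $S$. We give $G\times\{-\frac14\}$ the orientation constructed for $a$, and $G\times\{\frac14\}$ the one constructed for $b$. Then $\pi$ increases along every edge.

\subsection{Moving handles along the graph}
We describe the next step for $G\times\{-\frac14\}$. It is carried out in the same way for $G\times\{\frac14\}$.

Subdivide one edge of each cycle $a^\pm$ at an interior point $p^\pm$ where $\pi=0$. A regular neighborhood of the graph is isotopic to a union of tubes $D^2\times I_e$, one for each edge $e$, whose disks lie in fibers of $\pi$. At a trivalent vertex $v$, the ends of the two branch tubes are disjoint disks in the interior of the end of the trunk tube. Their complement there is a pair of pants $P_v$. The $P_v$ are the boundary components of $\Pi'$.

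For each edge, choose a directed walk of polynomial length from $p^-$ to $p^+$ that passes through it. Let $w$ be the number of walks, and let $w_e\ge1$ be the total number of times they traverse $e$. At a trivalent vertex, the weight of the trunk is the sum of the weights of the branches. The weight drops by $w$ at $p^+$ and rises by $w$ at $p^-$.

Let $\Sigma_e$ be a surface of genus $w_e$ with one \emph{outer} boundary circle. If $e\subset a^\pm$, give it an \emph{inner} boundary circle as well. Replace each tube by the \emph{block} $\Sigma_e\times I_e$, attached along its outer annulus. Glue the ends of the blocks as follows, respecting the orientations of the fibers.
\begin{itemize}
\item At a trivalent vertex $v$, identify the end of the trunk with the union of $P_v$ and the ends of the two branches.
\item At $p^+$, identify the top of the incoming block with the union of the bottom of the outgoing block and a surface $C^+$. Here $C^+$ has genus $w$ and two boundary circles, and it is attached along the inner circle.
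\item At $p^-$, identify the bottom of the outgoing block with the union of the top of the incoming block and a similar surface $C^-$.
\end{itemize}

Two boundary surfaces remain. Each is the union of $C^\pm$ and a long annulus made of inner circles. Both annuli begin and end at level $0$, and both have height $q\theta(a)$. Glue these surfaces by a level-preserving homeomorphism that takes $C^+$ to $C^-$, preserving their orientations as parts of fibers. This reverses the boundary orientations of the inner circles. Since $C^+$ faces up and $C^-$ faces down, the product structures of the blocks fit together.

We obtain a closed oriented manifold $M_0\supset\Pi'$, and $\pi$ extends to a fibration of $M_0$. Informally, handles of the fiber travel along $G$ from $a^-$ to $a^+$, and they return through the last gluing. The Euler characteristic of the fiber has polynomial size.

\subsection{Making the manifold hyperbolic}
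Choose pants decompositions of $C^+=C^-$, of each branch end, and of the smaller end at each $p^\pm$. Together with the $P_v$, these give pants decompositions of both ends of every block.

We are still free to choose the product structure on each block. Up to a homeomorphism fixing the boundary, any two pants decompositions of $\Sigma_e$ are joined by a number of elementary moves that is polynomial in $w_e$ \cite[Appendix]{RT}. Choose the product structure so that the two ends are joined by such a path. Begin the path by moving each curve and then moving it back, so that no interior curve survives the whole block.

Each curve in the path sweeps out a vertical annulus for as long as it survives. These annuli and the annuli $\partial\Sigma_e\times I_e$ join end to end. No chain of them closes up to a torus. Indeed, an outer circle either stops or becomes an interior curve at a trivalent vertex, and an inner circle becomes an interior curve at $p^\pm$. So the union is a family $\mc A$ of disjoint annuli.

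The manifold $M_0\ssm\mc A$ is obtained by gluing, along thrice-punctured spheres, $\Pi'$ and one piece for each elementary move. Each such piece is hyperbolic with totally geodesic boundary, and consists of one or two regular ideal octahedra \cite[\S2]{Ag}. So $M_0\ssm\mc A$ has a complete hyperbolic metric of finite volume that extends the metric of $\Pi'$.

Let $K$ be the link formed by one core curve of each annulus, pushed within a fiber into the interior of a block. Then $M_0\ssm K\cong M_0\ssm\mc A$. Let $M$ be the result of $1/j$ surgery on every component of $K$, with the framing given by the fibers. This changes the monodromy by Dehn twists. So $M$ has a fibration that agrees with $\pi$ away from $K$, and we still call it $\pi$.

By the hyperbolic Dehn surgery theorem \cite{Th}, $M$ is hyperbolic for large $j$, and its holonomy converges to that of $M_0\ssm K$. The length of $\gamma$ converges to $4h$, and the holonomy of $S$ converges to the Fuchsian group of $X_0$. With Lemma~\ref{lem:circle}, this proves (2) and (3) for large $j$.

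The exterior of $K$ is built from four truncated copies of $\Pi$ and polynomially many truncated octahedra. It therefore has a triangulation of polynomial size with $S$ as a subcomplex. Dehn filling does not increase simplicial volume \cite[\S6.5]{Th}, so $\vol(M)$ and $\|N\|$ are polynomial.

\subsection{The flow}\label{sec:flow}
Let $\varphi$ be the suspension flow of the pseudo-Anosov monodromy of $\pi$.

Let $S_a$ be the outer boundary of the union of the blocks over $a^+$, cooriented inward. It consists of vertical annuli and, at each trivalent vertex $v$ of $a^+$, the union of $P_v$ with the end of the branch that arrives from outside. These horizontal pieces lie in bottoms of blocks, so they are cooriented upward. In the same way, let $S_b$ be the outer boundary of the union of the blocks over $b^-$, cooriented outward. Its horizontal pieces are also cooriented upward. The surfaces $S$, $S_a$ and $S_b$ are disjoint, miss $K$, and have genus at least $2$.

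After rounding corners, their union $R$ has no tangency with a fiber at which the coorientations disagree. A partition of unity gives a vector field $\xi$ that is positively transverse to both $R$ and the fibers. So for every $t\ge0$, the class $[d\pi]+t[R]$ is represented by a closed form that is positive on $\xi$.

By Thurston \cite{Th2}, $[R]$ lies in the closure of the fibered cone of $\pi$. On this closed cone, the Thurston norm is the negative of the Euler class of $TM/\xi$. So $[R]$ has norm $-\chi(R)$, and the same holds for every union of components of $R$. Thus $R$ is taut. By Fried \cite{Fr}, it pairs nonnegatively with the closed orbits of $\varphi$. For a suspension flow, these two conditions imply that $R$ is almost transverse up to isotopy \cite[Theorem A]{LMT}.

Part of $a^+\times[-\frac14,0]$ is an annulus from $S$ to $S_a$. It meets both surfaces from the negative side. So $a$ preserves lifts $\wt S$ and $\wt S_a$, each lying on the negative side of the other. No orbit of the transverse blowup meets both lifts, so their shadows are disjoint. In particular, $S$ is not a fiber.

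The element $a$ preserves the frontier slice of $\Omega(\wt S)$ that separates the two shadows. By (F1) and (F3), $a$ is isotopic into $c^s$ or $c^u$. The same argument with $S_b$ applies to $b$. Since $i(a,b)>0$, the two curves lie in different multicurves. This proves (1), after reversing the flow if necessary.

It remains to bound $\mf c(N)$. Let $F$ be a component of a fiber. A dynamic blowup has the same homology directions as $\varphi$. So the blowup transverse to $S$ has a cross section isotopic to $F$ \cite{Fr2}. Make it transverse to $S$. An inessential circle of $F\cap S$ bounds disks in $F$ and $S$ with the same shadow. We remove such circles by sliding $F$ along the flow, starting with those innermost on $S$.

Each component of $F\cut S$ is now a transverse surface with $0\le-\chi\le-\chi(F)$. One of them meets both sides of $S$. Otherwise $[S]$ would vanish on $\pi_1(F)$ and so would be a multiple of $[F]$. This is impossible, because $[S]$ is nonzero and vanishes on the closed orbit associated to $a$. Hence $\mf c(N)\le|\chi(F)|$ is polynomial. This completes the proof of Theorem~\ref{th:realize}.\qed

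\subsection{Sharpness}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Fix a nonseparating curve $a_0$ and a pseudo-Anosov map $\psi$ of $S$, and put $b_j=\psi^j(a_0)$. The curve $b_j$ crosses the spine at most $k^j$ times. For large $j$ we have $\dS(a_0,b_j)\ge j/k$ \cite{MM1}.

Apply Theorem~\ref{th:realize} to the pair $(a_0,b_j)$. We obtain examples with
\[
\ell_M(\gamma)\le k,\qquad \dS(c^s,c^u)\ge j/k,\qquad \log\mf M\le kj.
\]
This proves the first assertion and the sharpness of Theorem~\ref{thm:A}(2). By Theorem~\ref{th:realize}(3), the curves $\nu^\pm$ range over a finite set. So Theorem~\ref{thm:C} is sharp as well.

For Theorem~\ref{thm:B}, let $Y$ be the annulus about $a_0$ and let $\tau$ be the Dehn twist about $a_0$. The curve $\tau^j(b_j)$ also crosses the spine at most $k^j$ times. Apply Theorem~\ref{th:realize} to the pair $(\tau^j(b_j),b_j)$. Again $\log\mf M\le kj$, and now
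\[
\dS(c^{s/u},\partial Y)\ge j/k\quad\text{and}\quad d_{\C(Y)}(c^s,c^u)\ge j-k.
\]
But $\ell_M(\partial Y)\ge1/k$ by Theorem~\ref{th:realize}(3).
\end{proof}

\end{document}
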